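# The zero-dispersion limit of the periodic Benjamin–Ono equation by analytic continuation in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassot proved that, for even bell-shaped data on the torus, the weak zero-dispersion limit of the Benjamin–Ono equation is the alternating sum of the branches of the multivalued Burgers solution. We give a short proof that needs no assumption on shape or parity. The Fourier coefficients of both objects are entire functions of time. They agree before the shock, so they agree at all times. A separate final section extends the convergence to all $L^2$ data, a case left open by Mæhlen.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $D=-i\partial_x$ and $\langle f,g\rangle=\frac1{2\pi}\int_{\mathbb T}f\bar g\,dx$, and let $\|\cdot\|$ be the associated norm. For real $u_0$ and $\varepsilon>0$, let $u^\varepsilon$ solve

$$
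\partial_tu^\varepsilon=\partial_x\big(\varepsilon|D|u^\varepsilon-(u^\varepsilon)^2\big),\qquad u^\varepsilon(0)=u_0. \tag{1}
$$

The *branches* of the multivalued Burgers solution at $(t,x)$ are the real roots $\eta$ of $\eta=u_0(x-2t\eta)$. When these are $\eta_0<\dots<\eta_{2N}$, put

$$
u^B_{\rm alt}(t,x)=\eta_0-\eta_1+\dots+\eta_{2N}.
$$

We also use Brenier's transport-collapse formula [2], which makes sense for rough data:

$$
U(t,x)=\int_{\mathbb R}\big(\mathbf 1_{\eta<u_0(x-2t\eta)}-\mathbf 1_{\eta<0}\big)\,d\eta. \tag{2}
$$

**Theorem 1.** *Let $u_0\in L^\infty(\mathbb T;\mathbb R)$. For all $T>0$ and $\varphi\in L^2(\mathbb T)$,*

$$
\lim_{\varepsilon\to0}\ \sup_{|t|\le T}\big|\langle u^\varepsilon(t)-U(t),\varphi\rangle\big|=0. \tag{3}
$$

*If $u_0\in C^1$, then for every $t$ the sum $u^B_{\rm alt}(t,x)$ is defined and equals $U(t,x)$ for almost every $x$.*

Gassot's main theorem [5, Theorem 1.2] is the case of even, bell-shaped, mean-zero $u_0\in C^3$.

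### Previous work

Miller and Xu [13] discovered the alternating-sum limit on the line. On the torus, Gassot proved it first for approximate initial data [4] and then for exact data [5]. Her proof combines a steepest descent analysis of the Lax eigenvalues, Birkhoff coordinates and Gérard's explicit formula [6]. She also observed that the explicit formula gives the *existence* of a weak limit for all bounded data [5, Section 5]. The difficulty is to *identify* that limit.

Later proofs do this by evaluating the limiting operator expression.

- On the line, Gérard [7] evaluates it for rational data, using Cauchy and Vandermonde determinants. Gérard and He [8] extend this method to the hierarchy. Chen [3] uses a series expansion and a combinatorial integral identity.
- On the torus, Mæhlen [12] proves Theorem 1, and his proof is the simplest I know of. He expands the operator expression and (2) in series, and matches the two series by a Raney-type combinatorial lemma.

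### What is new

The statement of Theorem 1 is Mæhlen's. What is new is the proof in Section 2, which never evaluates the operator expression. The identification is done by the usual energy estimate before the shock, followed by the identity theorem for entire functions. It needs no spectral asymptotics, determinants or combinatorics.

The proof also explains the answer: the alternating sum is the only continuation of the classical Burgers solution whose Fourier coefficients stay analytic in time.

Like [5] and [12], we use Gérard's formula. Section 3 proves it directly from (1), including the Lax pair. A reader who accepts that formula needs only Section 2.

Mæhlen notes that his argument also covers locally semibounded data, and leaves general $L^2$ data open. Section 4 settles this case by a different argument, which is not needed for Theorem 1. To my knowledge the result is new.

**Theorem 2.** *The convergence (3) holds for every $u_0\in L^2(\mathbb T;\mathbb R)$.*

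### Quoted results

Apart from elementary analysis, we quote two facts.

**(W)** *Well-posedness* [14]. For each $\varepsilon>0$, smooth real data give global smooth solutions of (1). The solution map extends continuously from $L^2$ to $C([-T,T];L^2)$ for every $T$. The mean and the $L^2$ norm are conserved.

**(S)** *Strong convergence* [16, Theorems VIII.25(a) and VIII.20(b)]. Let $A_j$ and $A$ be self-adjoint operators with a common core, and suppose $A_jf\to Af$ for every $f$ in that core. Then $\phi(A_j)\to\phi(A)$ strongly for every bounded continuous $\phi$.

## 2. Proof of Theorem 1

Let $e_k=e^{ikx}$. Let $L^2_+$ be the closed span of $(e_k)_{k\ge0}$, with orthogonal projection $\Pi$. On $L^2_+$, put $T_qf=\Pi(qf)$ and $Sf=e_1f$. For $k\ge0$, $\varepsilon\ge0$, $t\in\mathbb R$ and real $q\in L^\infty$, define

$$
F_k(\varepsilon,t,q)=\big\langle (e^{itM}S^*)^k\,\Pi q,\,1\big\rangle,\qquad M=\varepsilon(2D+1)-2T_q.
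$$

Gérard's formula, proved in Section 3, states that

$$
\langle u^\varepsilon(t),e_k\rangle=F_k(\varepsilon,t,u_0)\qquad(\varepsilon>0). \tag{4}
$$

The function $F_k$ is jointly continuous, including at $\varepsilon=0$, when the bounded functions $q$ are given the $L^2$ topology. Indeed, $tM$ is a bounded self-adjoint perturbation of $2t\varepsilon D$, so the trigonometric polynomials in $L^2_+$ form a core. For each such polynomial $f$, the vector $tMf$ is continuous in $(\varepsilon,t,q)$. By (S), the unitary operator $e^{itM}$ is strongly continuous in these variables.

**Step 1. The function $U$.** Substituting $x=y+2t\eta$ and using Fubini's theorem in (2) gives

$$
\langle U(t),e_k\rangle=G_k(t,u_0):=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^{u_0(y)}e^{-ik(y+2t\eta)}\,d\eta\,dy. \tag{5}
$$

This holds for every $u_0\in L^1$. For real $t$, the right side is continuous in $u_0\in L^1$.

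Now let $u_0\in C^1$, fix $t$, and put $h(\eta)=u_0(x-2t\eta)-\eta$. If $h$ has a multiple zero, then $x$ is a critical value of $y\mapsto y+2tu_0(y)$. By Sard's theorem, for almost every $x$ all zeros are simple. Since $h\to\pm\infty$ as $\eta\to\mp\infty$, their number is then finite and odd, and

$$
\{h>0\}=(-\infty,\eta_0)\cup(\eta_1,\eta_2)\cup\dots\cup(\eta_{2N-1},\eta_{2N}).
$$

Inserting this in (2) gives $U(t,x)=u^B_{\rm alt}(t,x)$.

**Step 2. Before the shock.** Let $u_0$ be smooth, and choose $t_0>0$ with $2t_0\|u_0'\|_\infty<1$. For $0\le t\le t_0$ we have $h'<0$, so there is a single branch. Thus $U$ is the smooth solution of $U_t+(U^2)_x=0$ given by characteristics. The difference $w=u^\varepsilon-U$ vanishes at $t=0$ and satisfies

$$
w_t=\varepsilon\partial_x|D|(w+U)-\partial_x(w^2+2Uw).
$$

Since $\partial_x|D|$ is skew-symmetric, integration by parts gives

$$
\tfrac12\tfrac{d}{dt}\|w\|^2=\varepsilon\langle\partial_x|D|U,w\rangle-\langle U_xw,w\rangle\le C(\varepsilon^2+\|w\|^2).
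$$

By Gronwall's lemma, $\|w\|=O(\varepsilon)$ on $[0,t_0]$. Letting $\varepsilon\to0$ in (4), we obtain

$$
F_k(0,t,u_0)=G_k(t,u_0) \tag{6}
$$

for $0\le t\le t_0$.

**Step 3. Through the shock.** The left side of (6) is

$$
\big\langle(e^{-2itT_{u_0}}S^*)^k\,\Pi u_0,\,1\big\rangle.
$$

It is an entire function of $t$, because $T_{u_0}$ is a bounded operator. The right side is entire too, because the domain of integration in (5) is bounded. By the identity theorem, (6) holds for all $t$.

**Step 4. Conclusion.** For real $t$, both sides of (6) are continuous in $u_0$ for the $L^2$ topology. So (6) extends from smooth to bounded $u_0$.

By (4), (5), (6) and the uniform continuity of $F_k(\cdot,\cdot,u_0)$ on $[0,1]\times[-T,T]$, the limit (3) holds for $\varphi=e_k$ with $k\ge0$. Complex conjugation gives it for $k<0$. Finally, $\|u^\varepsilon(t)\|=\|u_0\|$, so $\|U(t)\|\le\|u_0\|$ by Parseval's identity and Fatou's lemma. Density of trigonometric polynomials gives (3) for all $\varphi\in L^2$. ∎

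## 3. Proof of Gérard's formula

The Lax pair goes back to Nakamura [15] and Bock and Kruskal [1]. We use a form in which the second operator annihilates constants; compare [9, 11]. The idea of commuting the Lax pair with the shift is Gérard's [6], following his work with Grellier [10].

By (W) and the continuity of $F_k$, it suffices to prove (4) for a smooth solution $u=u^\varepsilon$. All operators in this section act on smooth functions in $L^2_+$. Write $u=a+\bar a$ with $a=\Pi u-\frac12\langle u,1\rangle$, and set

$$
M=\varepsilon(2D+1)-2T_u,\qquad P=\varepsilon D^2-2T_aD-2DT_{\bar a},\qquad \nabla=\partial_t-iP.
$$

At each time, $M$ and $P$ are symmetric and $P1=0$.

**Lemma.** *We have* (a) $\nabla\Pi u=0$, (b) $\nabla S^*=S^*\nabla+iMS^*$, *and* (c) $\nabla M=M\nabla$.

*Proof.* (a) Since $\Pi(\bar a^2)$ is constant,

$$
iP\,\Pi u=iPa=\partial_x\big(\varepsilon Da-a^2-2\Pi(|a|^2)\big)=\partial_x\Pi\big(\varepsilon|D|u-u^2\big)=\partial_t\Pi u.
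$$

(b) We have $S^*S=I$, $D=S(D+1)S^*$ and $T_aS=ST_a$. Also $S^*T_bS=T_b$ for every symbol $b$. Hence

$$
PS=S\big(\varepsilon(D+1)^2-2T_a(D+1)-2(D+1)T_{\bar a}\big)=S(P+M).
$$

Taking adjoints gives $S^*P=(P+M)S^*$, which is (b).

(c) The operator $E=[\nabla,M]=-2T_{u_t}-i[P,M]$ is symmetric at each time. By (a), $E1=\nabla(\varepsilon-2\Pi u)=0$. The identities just proved, together with $S^*MS=M+2\varepsilon$, give

$$
S^*[P,M]S=[P+M,\,M+2\varepsilon]=[P,M].
$$

Thus $S^*ES=E$. So $\langle Ee_m,e_n\rangle$ is unchanged when $m$ and $n$ both increase by one, and it vanishes when $m=0$ or $n=0$. Hence $E=0$. ∎

*Proof of (4).* Suppose that $w$ is smooth and $\nabla w=0$. Put

$$
g(s,t)=e^{isM(t)}S^*w(t).
$$

This function is smooth in $(s,t,x)$. Indeed, $e^{-is\varepsilon(2D+1)}g$ solves a linear ODE in $s$ with coefficient $-2iT_{u(t,\,\cdot-2\varepsilon s)}$, which is a smooth family of bounded operators on each Sobolev space $H^m\cap L^2_+$.

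Let $r=(\nabla-\partial_s)g$. By (b), $r=0$ at $s=0$. By (c), $\partial_sr=iMr$, so $\|r\|$ is independent of $s$. Hence $r=0$.

Fix $\tau\in\mathbb R$. We have shown that $g(\tau-t,t)$ is annihilated by $\nabla$. In other words, the operator $e^{i(\tau-t)M(t)}S^*$ preserves smooth solutions of $\nabla w=0$. By (a) and induction,

$$
w_k(t)=\big(e^{i(\tau-t)M(t)}S^*\big)^k\,\Pi u(t)
$$

is such a solution. Its mean is constant, since $\frac d{dt}\langle w_k,1\rangle=i\langle w_k,P1\rangle=0$. At $t=\tau$ the mean is $\langle u(\tau),e_k\rangle$, and at $t=0$ it is $F_k(\varepsilon,\tau,u_0)$. ∎

**Remark.** This argument also applies to smooth solutions with $\varepsilon=0$. It therefore gives (6) before the shock directly, and can replace the energy estimate in Step 2.

## 4. Complement: proof of Theorem 2

For unbounded $u_0$, the operator $T_{u_0}$ need not be essentially self-adjoint; this is the obstruction noted in [12]. We avoid that operator by keeping $\varepsilon>0$ and taking a trace. Trace formulas for the Fourier coefficients are also used in [4].

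**Reduction.** For each $\varepsilon\le1$, use (W) to choose a smooth real $q=q_\varepsilon$ whose solution stays within $\varepsilon$ of $u^\varepsilon$ in $L^2$ for $|t|\le1/\varepsilon$. In particular, $q_\varepsilon\to u_0$ in $L^2$.

The mean is conserved, so fix $k\ge1$ and put $c_\varepsilon(t)=F_k(\varepsilon,t,q_\varepsilon)$. As in Step 4, it suffices to show that $c_\varepsilon$ converges locally uniformly to the continuous function $G_k(\cdot,u_0)$. By (4), (1) and conservation of the $L^2$ norm, $c_\varepsilon$ and $c_\varepsilon'$ are uniformly bounded. By the Arzelà–Ascoli theorem, convergence in distributions is therefore enough.

**A trace formula.** The operator $L=\varepsilon D-T_q$ is a bounded self-adjoint perturbation of $\varepsilon D$. It has an orthonormal eigenbasis $(f_n)_{n\ge0}$, with eigenvalues satisfying $|\lambda_n-\varepsilon n|\le\|q\|_\infty$. On its domain,

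$$
(L+\varepsilon)S^*-S^*L=S^*T_q(I-SS^*)=\langle\,\cdot\,,1\rangle S^*\Pi q=:K. \tag{7}
$$

The operator $A=e^{it(2L+\varepsilon)}S^*$ preserves this domain, and (7) gives $(L+\varepsilon)A-AL=\langle\,\cdot\,,1\rangle A\Pi q$. Telescoping yields

$$
(L+k\varepsilon)A^k-A^kL=\sum_{j=1}^k\langle A^{k-j}\,\cdot\,,1\rangle\,A^j\Pi q.
$$

Each rank-one operator on the right has trace $\langle A^k\Pi q,1\rangle=c_\varepsilon(t)$. Summing the diagonal entries in the basis $(f_n)$ gives the absolutely convergent series

$$
c_\varepsilon(t)=\varepsilon\sum_{n\ge0}\langle A^kf_n,f_n\rangle. \tag{8}
$$

**Reordering the factors.** By (7) and Duhamel's formula,

$$
S^*e^{2itL}-e^{2it(L+\varepsilon)}S^*=-i\int_0^{2t}e^{i(2t-s)(L+\varepsilon)}Ke^{isL}\,ds.
$$

The right side has trace norm at most $2|t|\|q\|$. Moving every $S^*$ in $A^k$ to the right takes $k(k-1)/2$ such exchanges. Hence

$$
A^k-e^{i\varepsilon k^2t}e^{2iktL}(S^*)^k
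$$

has trace norm at most $k^2|t|\|q\|$, and (8) becomes

$$
e^{-i\varepsilon k^2t}c_\varepsilon(t)=\varepsilon\sum_{n\ge0}e^{2ikt\lambda_n}\langle (S^*)^kf_n,f_n\rangle+O\big(\varepsilon k^2|t|\|q\|\big).
$$

Let $\psi\in C_c^\infty(\mathbb R)$ and $\phi(\lambda)=\int\psi(t)e^{2ikt\lambda}\,dt$. Then $\phi$ is a Schwartz function, so $\phi(L)$ is trace class. Integrating against $\psi$ and computing the trace in the Fourier basis, we get

$$
\begin{aligned}
\int\psi\,c_\varepsilon\,dt&=\varepsilon\operatorname{Tr}\big((S^*)^k\phi(L)\big)+O(\varepsilon)\\
&=\int_0^\infty\langle\phi(L)e_n,e_{n+k}\rangle\,d\xi+O(\varepsilon),\qquad n=\lfloor\xi/\varepsilon\rfloor.
\end{aligned} \tag{9}
$$

**The limit.** What remains is a standard Szegő-type argument. Fix $\xi>0$. Extend $L$ by zero on negative frequencies, and let $L'=e^{-inx}Le^{inx}$ on $L^2(\mathbb T)$. For a trigonometric polynomial $f$ and small $\varepsilon$,

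$$
L'f=\varepsilon(D+n)f-e_{-n}\Pi(e_nq_\varepsilon f)\longrightarrow(\xi-u_0)f\quad\text{in }L^2.
$$

Trigonometric polynomials form a core for $L'$. They also form a core for multiplication by $\xi-u_0$. Indeed, if $g\in L^2$ is orthogonal to $(\xi-u_0\pm i)f$ for all such $f$, then all Fourier coefficients of the integrable function $(\xi-u_0\mp i)g$ vanish, so $g=0$. Thus (S) gives

$$
\langle\phi(L)e_n,e_{n+k}\rangle=\langle\phi(L')1,e_k\rangle\longrightarrow\langle\phi(\xi-u_0),e_k\rangle.
$$

To dominate the integrand, put $R=(L+i)^{-1}$. For $m\ge0$, the vector $(\varepsilon m+i)Re_m=e_m+RT_qe_m$ has norm at most $1+\|q\|$. Therefore

$$
|\langle\phi(L)e_n,e_{n+k}\rangle|\le\|Re_n\|\,\|Re_{n+k}\|\,\sup_\lambda(1+\lambda^2)|\phi(\lambda)|\le\frac{C}{1+\xi^2}.
$$

By dominated convergence and the substitution $\eta=u_0(y)-\xi$, the expression (9) tends to

$$
\frac1{2\pi}\int_0^{2\pi}e^{-iky}\int_{-\infty}^{u_0(y)}\phi(-\eta)\,d\eta\,dy.
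$$

Since $k\ne0$, the lower limit $-\infty$ can be replaced by $0$. By (5), the result is $\int\psi(t)G_k(t,u_0)\,dt$, as required. ∎
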